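\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\NSW}{\mathrm{NSW}}

\title{The Exact Price of Anarchy of Market Mechanisms\\ for Nash Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisible items must be shared, without money, among agents who may misreport their preferences. Two classic solutions give each agent a budget of artificial currency: the Trading Post mechanism and the Fisher market mechanism. Their pure Nash equilibria are known to lose a factor of at most $2$ in Nash social welfare, while the known lower bound is $e^{1/e}\approx1.445$. We close this gap for both mechanisms. The price of anarchy of Trading Post is exactly $\max_{P\ge1/2}(4P^2/(4P-1))^{1/P}\approx1.512$, for additive as well as for general concave valuations. For the Fisher market mechanism, with additive valuations and arbitrary budgets, it is a strictly smaller explicit constant, approximately $1.504$.
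\end{abstract}

\section{Introduction}

We study a standard problem in fair division: a set $M$ of divisible items is to be distributed among a set $N$ of agents, whose valuations are private and who cannot be charged money. Each agent has a weight that represents her entitlement. The objective is the \emph{Nash social welfare}, the weighted geometric mean of the agents' utilities.

A common approach, used for instance to share computing clusters~\cite{FLZ09}, is to treat the weights as budgets of tokens and run a market. In the \emph{Trading Post} mechanism~\cite{SS77}, the agents spread their tokens over the items, and every item is divided in proportion to the bids on it. In the \emph{Fisher market} mechanism, the agents report valuations and receive a competitive equilibrium allocation for these reports. The second mechanism is the same as maximizing the reported Nash social welfare~\cite{EG59}.

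Both mechanisms can be manipulated, since an agent who demands less of an item also lowers its price. The resulting loss is measured by the \emph{price of anarchy}, the worst ratio between the optimal Nash social welfare and that of an equilibrium. Br\^anzei, Gkatzelis and Mehta~\cite{BGM} proved that for the Fisher market mechanism with additive valuations this ratio lies between $e^{1/e}\approx1.445$ and $2$. They also proved an upper bound of $2$ for Trading Post with any concave valuations. We know of no better upper or lower bound for either mechanism. In this paper we determine both values.

\subsection{Our results and techniques}

We begin with Trading Post. Its price of anarchy is exactly $\rho_T\approx1.512$ (Theorem~\ref{thm:tp}). The upper bound covers all concave valuations and all budgets, and the lower bound needs only additive valuations and equal budgets.

We then turn to the Fisher market mechanism with additive valuations. Its price of anarchy is exactly $\rho_F\approx1.504$, under every tie-breaking rule (Theorem~\ref{thm:fm}). So for additive valuations it is strictly better than Trading Post in the worst case. As in~\cite{BGM}, budgets may be unequal, and our tight instances use this. If all budgets must be equal, we do not obtain the exact value for this mechanism, but we place it between $1.498$ and $1.505$ (Proposition~\ref{prop:equal}).

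Our upper bounds use a method that Gkatzelis, Psomas and Tan~\cite{GPT} applied to online allocation among non-strategic agents. They describe every item by a size and a ratio. Once the ratios are fixed, the search for a worst instance is a linear program in the sizes. It has only a few constraints besides non-negativity, so only a few items survive at a vertex. We apply this method to one agent at a time, with ratios that compare her values to the equilibrium prices. For Trading Post one variable survives, and for the Fisher market at most two do.

The Fisher market needs two more ingredients. The first is a family of linear constraints, which we derive from local manipulations of the prices (Lemma~\ref{lem:eq}). The second is a charging scheme that couples the programs of different agents. It captures the fact that an agent who suffers the largest possible loss limits the loss of others.

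\section{Related Work}

The closest work is that of Br\^anzei et al.~\cite{BGM}, whose model and objective we adopt. The Fisher market game was introduced by Adsul et al.~\cite{ABGMS10}, and Claim~\ref{cl:ties} is a form of their observation that an agent can perturb her report to resolve ties in her favor. Chen et al.~\cite{CDZZ12} bounded the gain of a single manipulator. Br\^anzei et al.~\cite{BCDFFZ14} studied the sum of utilities at equilibrium, and Cole and Tao~\cite{CT16} showed that the inefficiency vanishes in suitable large markets. Trading Post with additive valuations was analyzed by Zhang~\cite{Z05} and Feldman et al.~\cite{FLZ09}, for the sum of utilities and for approximate envy-freeness.

When bids are paid in real money, Johari and Tsitsiklis~\cite{JT04} showed that proportional sharing has price of anarchy $4/3$ for social welfare; see~\cite{CFS26} for recent work on related mechanisms. Our passage from concave to additive valuations follows their linearization, and their constant reappears as the value $F(1)$ in Section~\ref{sec:tp}.

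Bounding an agent's loss by the price of her optimal bundle, and then adding up the prices, is a known approach. It is used in~\cite{BGM}, and by Garg, Tao and V\'egh~\cite{GTV25}, who obtain the factor $e^{1/e}$ for competitive equilibria. Finally, Cole, Gkatzelis and Goel~\cite{CGG13} avoid manipulation altogether, with a truthful mechanism that discards resources and loses a factor of up to $e$.

\section{Preliminaries}

An allocation $\mathbf x$ gives each agent $i$ a bundle $x_i\in[0,1]^M$, with $\sum_i x_{ij}\le1$ for every item $j$. Agent $i$ has a budget $B_i>0$ and a valuation $u_i$ that is not identically zero. The valuation is \emph{additive} if $u_i(x_i)=v_i\cdot x_i$ for some $v_i\ge0$. By a \emph{concave} valuation we mean any non-negative, non-decreasing, concave function on $[0,1]^M$. The Nash social welfare is
\[
\NSW(\mathbf x)=\prod_{i\in N}u_i(x_i)^{B_i/\sum_kB_k}.
\]
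The \emph{price of anarchy} of a mechanism is the supremum of $\NSW(\mathbf y)/\NSW(\mathbf x)$ over all instances, all allocations $\mathbf y$, and all outcomes $\mathbf x$ of pure Nash equilibria.

In Trading Post, agent $i$ submits bids $b_{ij}\ge0$ with $\sum_jb_{ij}\le B_i$. The price of item $j$ is $p_j=\sum_ib_{ij}$, and $x_{ij}=b_{ij}/p_j$. Items without bids may be handled arbitrarily.

In the Fisher market mechanism, agent $i$ reports a non-zero vector $a_i\ge0$, and the outcome maximizes $\prod_i(a_i\cdot x_i)^{B_i}$. Ties are broken by an arbitrary fixed rule. A \emph{market equilibrium} for the reports consists of prices $p\ge0$ and an allocation such that:
\begin{itemize}
\item every \emph{priced} item, meaning one with $p_j>0$, is fully allocated;
\item nobody reports a positive value for an unpriced item;
\item every agent $i$ spends exactly $B_i$, and only on priced items that maximize $a_{ij}/p_j$.
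\end{itemize}
We use the theorem of Eisenberg and Gale~\cite{EG59}: the maximizers above are exactly the allocations of market equilibria, and all market equilibria have the same prices and the same reported utilities.

\section{The Trading Post Mechanism}\label{sec:tp}

Define
\[
F(P)=\begin{cases}1&0\le P\le1/2,\\[2pt] \dfrac{4P^2}{4P-1}&P\ge1/2,\end{cases}
\qquad\qquad \rho_T=\max_{P\ge1/2}F(P)^{1/P}.
\]
The function $F$ is non-decreasing. Appendix~\ref{app:tp} shows that $1.512<\rho_T<1.513$ and that the maximum is attained at some $P>1$.

\begin{theorem}\label{thm:tp}
The price of anarchy of Trading Post with concave valuations is $\rho_T$. The same holds for additive valuations and equal budgets.
\end{theorem}

The upper bound rests on a guarantee for each individual agent.

\begin{lemma}\label{lem:tp}
In any pure Nash equilibrium of Trading Post with concave valuations, every agent $i$ and every bundle $y$ satisfy $u_i(y)\le F(p\cdot y/B_i)\,u_i(x_i)$.
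\end{lemma}

\begin{proof}
Let $u=u_i(x_i)$, and let $o_j$ be the total bid of the other agents on item $j$. Call $j$ \emph{contested} if $o_j>0$. In this proof we restrict all vectors to the contested items, and write $x$ for the restriction of $x_i$. Let $f(z)$ be the agent's utility for $z$ together with all uncontested items. Then $f(x)\ge u$ and $f(y)\ge u_i(y)$.

Obtaining a vector $z$ with coordinates below $1$ costs $C(z)=\sum_jo_jz_j/(1-z_j)$. If $C(z)<B_i$, the remaining tokens win all uncontested items, so $f(z)\le u$. By concavity, for every bundle $z$,
\begin{equation}\label{eq:dir}
C(x+\varepsilon(z-x))<B_i\text{ for some }\varepsilon\in(0,1)\quad\Longrightarrow\quad f(z)\le u.
\end{equation}
If $C(x)<B_i$, this applies to $z=y$ and we are done. So assume that $C(x)=p\cdot x=B_i$. The gradient of $C$ at $x$ has coordinates $g_j=p_j/(1-x_j)$, and \eqref{eq:dir} applies whenever $g\cdot z<g\cdot x$.

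Describe item $j$ by the ratio $x_j$ and the size $c_j=p_jy_j/B_i$, and let $P=\sum_jc_j$. Since $y_j\le1$,
\[
\frac{g\cdot y}{B_i}=\sum_j\frac{c_j}{1-x_j},\qquad
\frac{g\cdot x}{B_i}=1+\sum_j\frac{p_j}{B_i}\,\frac{x_j^2}{1-x_j}\ge1+\sum_jc_j\frac{x_j^2}{1-x_j}.
\]
Hence $g\cdot y\le F(P)\,g\cdot x$, provided that the following program has value at most $F(P)$:
\[
\text{maximize}\quad\sum_jc_j\frac{1-F(P)x_j^2}{1-x_j}\qquad\text{subject to}\quad\sum_jc_j=P,\quad c_j\ge0.
\]
With the ratios fixed, this is a linear program, and it has an optimal solution supported on one item. For that item, the required bound reads $P\le F(P)(1-x_j+Px_j^2)$. This is true because the minimum of $1-t+Pt^2$ over $t\in[0,1]$ equals $P/F(P)$.

For every $0<\alpha<1/F(P)$ we thus have $g\cdot(\alpha y)<g\cdot x$. By \eqref{eq:dir}, concavity and $f(0)\ge0$, we get $\alpha f(y)\le f(\alpha y)\le u$. So $f(y)\le F(P)u$, and the lemma follows because $F$ is non-decreasing.
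\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tp}]
Since $F(P)\le\rho_T^P$ for all $P\ge0$, Lemma~\ref{lem:tp} gives $u_i(y_i)^{B_i}\le\rho_T^{\,p\cdot y_i}u_i(x_i)^{B_i}$ for any allocation $\mathbf y$. Multiplying over the agents and using $\sum_ip\cdot y_i\le\sum_iB_i$ proves the upper bound.

For the lower bound, consider any bids that exhaust all budgets and give every item at least two bidders. Set $v_{ij}=p_j/(1-x_{ij})$ if $b_{ij}>0$, and $v_{ij}=0$ otherwise. An agent's utility is concave in her own bids. Its partial derivative $v_{ij}(1-x_{ij})/p_j$ is $1$ where she bids and $0$ elsewhere. The bids therefore form a Nash equilibrium, in which her utility is $\sum_jb_{ij}/(1-x_{ij})$.

Take $n$ agents with unit budgets and one item per agent. Call $k$ of the agents, and their items, \emph{heavy}, and call the others \emph{light}. A heavy agent bids $1/2$ on her own item and spreads $1/2$ evenly over the other heavy items. A light agent bids $\eta$ on her own item and $\eta^3$ on the next light item in a cyclic order, and spreads the rest evenly over the heavy items. We compare the outcome with the allocation that gives everyone her own item.

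Let $k\to\infty$, $n/k\to P>1$ and $\eta\to0$. The price of each heavy item tends to $P$. A heavy agent's share of her own item tends to $t=1/(2P)$, and her other shares tend to $0$. So the ratio of her two utilities tends to
\[
\frac{P/(1-t)}{\frac{1}{2(1-t)}+\frac12}=F(P).
\]
A light agent has $v_{ii}\ge1/\eta$ and equilibrium utility at most $v_{ii}+2$, so her ratio is at least $1/(1+2\eta)$. The price of anarchy is therefore at least $F(P)^{1/P}$ for every $P>1$.
\end{proof}

\section{The Fisher Market Mechanism}\label{sec:fm}

The instance above does not carry over to the Fisher market. There, an agent who spends on several items has declared herself indifferent among them, and her money moves as soon as one of their prices rises. The correct constant is defined by
\[
A(c,s)=\frac{(c+s)^2}{c+s^2},\qquad
\beta(\ell)=\max_{R\ge1}\frac{(4R+\ell)\ln R}{4R^2},
\]
\begin{equation}\label{eq:kappa}
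\kappa=\sup_{c>0,\ 0\le s\le1}\frac{\ln A(c,s)+(1-s)\beta(1-s)}{1+c},\qquad\rho_F=e^\kappa .
\end{equation}

\begin{theorem}\label{thm:fm}
For every tie-breaking rule, the price of anarchy of the Fisher market mechanism with additive valuations is $\rho_F$. Moreover, $1.504<\rho_F<1.505$.
\end{theorem}

The two bounds are Lemmas~\ref{lem:upper} and~\ref{lem:lower}, and the numerical range follows from Lemma~\ref{lem:num}(a).

\subsection{Constraints satisfied by equilibria}

Fix a pure Nash equilibrium with prices $p$ and allocation $\mathbf x$, and fix an agent $i$. For a priced item $j$, let $r_j=v_{ij}/p_j$ be its \emph{ratio}, and let $s_j=p_jx_{ij}$ be her spending on it. Let $\lambda=\min\{r_j:s_j>0\}$. For $k\ne i$, let $\bar r_k$ be the largest ratio $r_j$ of an item on which $k$ spends.

\begin{lemma}\label{lem:eq}
Agent $i$ receives in full every unpriced item that she values. Furthermore, for every $t>\lambda$,
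\begin{equation}\label{eq:level}
\sum_{k\ne i:\ \bar r_k\ge t}(\bar r_k-\lambda)B_k\ \le\ \lambda\sum_{j:\ r_j\ge t}s_j .
\end{equation}
\end{lemma}

\begin{proof}
Call a bundle \emph{attainable} if, for some vector $q$, agent $i$ receives it in some market equilibrium with prices $q$ after changing her report to $q$. We first show that tie-breaking can be ignored.

\begin{claim}\label{cl:ties}
No attainable bundle is worth more to agent $i$ than $x_i$.
\end{claim}

\begin{proof}
Let $\mathbf z$ be the allocation of such a market equilibrium, and put $\Pi(\mathbf y)=\prod_{k\ne i}(a_k\cdot y_k)^{B_k/B_i}$. Then $\mathbf z$ maximizes $(q\cdot y_i)\Pi(\mathbf y)$. If $i$ reports $q+\delta v_i$ with $\delta>0$, the outcome $\mathbf z^\delta$ maximizes $((q+\delta v_i)\cdot y_i)\Pi(\mathbf y)$. Combining the two optimality inequalities gives
\[
(v_i\cdot z_i)\Pi(\mathbf z)\le(v_i\cdot z^\delta_i)\Pi(\mathbf z^\delta)\le(v_i\cdot x_i)\Pi(\mathbf z^\delta),
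\]
where the last step is the Nash condition. As $\delta\to0$, every limit point of $\mathbf z^\delta$ maximizes $(q\cdot y_i)\Pi(\mathbf y)$. Reported utilities are unique, so $\Pi(\mathbf z^\delta)\to\Pi(\mathbf z)>0$.
\end{proof}

To construct an attainable bundle, it suffices to choose prices $q$ with the same sum and support as $p$, and optimal spending for the other agents that does not exceed the price of any item. Agent $i$ then takes everything that is left. Changing nothing shows that $x_i$ together with all unpriced items is attainable, which proves the first statement.

Let $b_{kj}=p_jx_{kj}$. Draw an arc $j\to j'$ between priced items if some $k\ne i$ has $b_{kj}>0$ and $j'$ maximizes $a_{kj'}/p_{j'}$. Such an agent can move a little money from $j$ to $j'$ and remain optimal. Doing this along a path from $j$ to $j'$ moves the same amount of $i$'s spending from $j'$ to $j$. By Claim~\ref{cl:ties},
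\begin{equation}\label{eq:swap}
\text{if $j$ reaches $j'$ and $s_{j'}>0$, then $r_j\le r_{j'}$.}
\end{equation}

Let $H=\{j:r_j\ge t\}$, which we may assume is non-empty, and let $U$ be the set of items reachable from $H$. Choose an item $j_0$ with $s_{j_0}>0$ and $r_{j_0}=\lambda$, and let $D$ be the set of items that reach $j_0$. By \eqref{eq:swap}, agent $i$ spends nothing on $U\setminus H$. In particular $j_0\notin U$, so $U\cap D=\emptyset$. Let $N_U$ be the set of agents $k\ne i$ who spend on $U$. They spend only on $U$, so the total price of $U$ is
\begin{equation}\label{eq:pU}
p(U)=\sum_{k\in N_U}B_k+\sum_{j\in H}s_j .
\end{equation}

For a small $\varepsilon>0$, let $\eta=\varepsilon/p(U)$. Multiply the prices in $U$ by $1+\eta$ and those in $D$ by $1-\varepsilon/p(D)$. The sum of the prices is unchanged, and the multipliers never decrease along an arc. So for small $\varepsilon$ the spending of every $k\ne i$ remains optimal, and arcs inside $U$ or inside $D$ can still be used. We reroute amounts of order $\varepsilon$ as follows.

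For each $j\in D$, move $\varepsilon p_j/p(D)$ of the others' money along a path from $j$ to $j_0$. Then $i$'s spending on $D$ is as it was originally, except that it drops by $\varepsilon$ on $j_0$. Since these prices fell, she loses utility at most $\lambda\varepsilon$.

On each $j\in U$, she now spends $(1+\eta)s_j+\eta\sum_{k\in N_U}b_{kj}$, and the first term buys her old share. We move each remaining amount $\eta b_{kj}$ to an item of $H$ that reaches $j$. If $\bar r_k\ge t$, we choose an item of ratio $\bar r_k$ on which $k$ spends; it has an arc to $j$. Her utility from $U$ increases by at least $\frac{\eta}{1+\eta}\sum_{k\in N_U}B_k\max\{\bar r_k,t\}$.

The resulting bundle is attainable, so the gain is at most the loss. Letting $\varepsilon\to0$ gives
\[
\sum_{k\in N_U}B_k\max\{\bar r_k,t\}\le\lambda\,p(U).
\]
Substituting \eqref{eq:pU} and dropping the positive terms $(t-\lambda)B_k$ of agents with $\bar r_k<t$ yields \eqref{eq:level}.
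\end{proof}

\subsection{Performance of equilibria}

We will charge each agent for her optimal bundle, at rates that depend on who holds its parts in the equilibrium. For $\ell\in(0,1]$ and $\sigma\in[0,1]$, define
\begin{align*}
\theta(\ell)&=\max\Big\{\beta(\ell),\ \kappa-\tfrac1{40}\min\{1/\ell-1,\,1\}\Big\},\\
K(\sigma)&=\min\Big\{\kappa-(1-\sigma)\beta(1-\sigma),\ \kappa\sigma+\tfrac1{40}\min\{\sigma,1-\sigma\}\Big\}.
\end{align*}
With the convention $0\cdot\theta(0)=0$, these functions satisfy
\begin{equation}\label{eq:balance}
K(\sigma)+(1-\sigma)\theta(1-\sigma)=\kappa .
\end{equation}
The following elementary estimates are proved in Appendix~\ref{app:fm}.

\begin{lemma}\label{lem:num}
Let $c>0$, $s\in[0,1]$ and $\gamma_d=(dc+s)/(dc+s^2)$.
\begin{enumerate}
\item[(a)] $\beta(1/2)\le0.387$, $\beta(1)\le0.408$ and $0.40818<\kappa\le0.4087$. If $c+s\le1$, then $\ln A(c,s)\le(c+s)/3$.
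\item[(b)] $K$ is concave, and $K(\sigma)\ge\kappa\sigma+0.021\min\{\sigma,1-\sigma\}$.
\item[(c)] For $d\in\{1,2\}$,
\[
\ln(1+c\gamma_d)\le\Big(\kappa-\frac{d-1}{40}\Big)c+K(1)
\quad\text{and}\quad
\ln\big((c+s)\gamma_d\big)\le\Big(\kappa-\frac{d-1}{40}\Big)c+K(s).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:upper}
The price of anarchy of the Fisher market mechanism is at most $\rho_F$.
\end{lemma}

\begin{proof}
Let $\mathbf y$ be any allocation. We may assume that it allocates every item fully. We measure parts of items by their price under $p$, which we call their \emph{mass}. Put
\[
c_{ik}=\sum_jp_jx_{kj}y_{ij},\qquad\sigma_k=c_{kk}/B_k,\qquad\ell_k=1-\sigma_k .
\]
We view $c_{ik}$ as the mass that passes from $k$ to $i$ when $\mathbf x$ is replaced by $\mathbf y$. Agent $k$ \emph{keeps} a fraction $\sigma_k$ of her holdings, and $\sum_{i\ne k}c_{ik}=\ell_kB_k$. We will show that every agent $i$ has $u_i(x_i)>0$ and
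\begin{equation}\label{eq:charge}
B_i\ln\frac{u_i(y_i)}{u_i(x_i)}\le B_iK(\sigma_i)+\sum_{k\ne i}c_{ik}\theta(\ell_k).
\end{equation}
By \eqref{eq:balance}, the right-hand sides add up to $\kappa\sum_iB_i$, which proves the lemma.

Fix $i$ and use the notation of Lemma~\ref{lem:eq}. If $\lambda=0$, that lemma shows that she receives everything she values. If $\lambda>0$, then $u_i(x_i)\ge\lambda B_i>0$. The right-hand side of \eqref{eq:charge} is non-negative, so we may assume that $R=u_i(y_i)/u_i(x_i)>1$, and hence that $\lambda>0$. Rescale money and her values so that $B_i=\lambda=1$.

\paragraph{A program for one agent.}
For each $k\ne i$ with $c_{ik}>0$, let $w_k=\max\{\bar r_k-1,0\}$. Go through these agents in decreasing order of $w_k$. Match each to a new portion of $i$'s holdings that has mass $w_kc_{ik}/\ell_k$ and consists of items of ratio at least $1+w_k$. Enough mass is available by \eqref{eq:level}, because $c_{ik}/\ell_k\le B_k$.

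Of her holding of item $j$, agent $i$ keeps the fraction $y_{ij}$. Split each matched portion into the part she keeps and the part she does not, and split $c_{ik}$ in the same proportion. (If the portion is empty, leave $c_{ik}$ whole and regard it as not kept.) This gives a list of \emph{pieces}. Piece $h$ has a size $c_h>0$, ratios $w_h$ and $\ell_h$, and matched mass $m_h=w_hc_h/\ell_h$. Let $\chi_h=1$ if this matched mass is kept, and $\chi_h=0$ otherwise. Let $z_1$ be her unmatched mass that is kept, and $z_0$ the rest of her unmatched mass.

Now expand $0=u_i(y_i)-Ru_i(x_i)$. Unpriced items contribute at most $0$. The holdings of other agents contribute at most $\sum_h(1+w_h)c_h$. A unit of her own mass of ratio $r$ contributes $r(1-R)$ if it is kept and $-rR$ otherwise. Both are negative, so we may lower $r$ to $1+w_h$ on matched mass and to $1$ on unmatched mass. Hence our numbers are feasible for the program
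\[
\begin{array}{ll}
\text{minimize}&\sum_hc_h\theta(\ell_h)+K\big(z_1+\sum_h\chi_hm_h\big)\\[3pt]
\text{subject to}&\sum_hm_h+z_0+z_1=1,\\[3pt]
&\sum_h(1+w_h)\big(c_h+(\chi_h-R)m_h\big)\ge Rz_0+(R-1)z_1,\\[3pt]
&c_h,\,z_0,\,z_1\ge0,
\end{array}
\]
in which $m_h$ abbreviates $w_hc_h/\ell_h$. Their objective value is the right-hand side of \eqref{eq:charge}.

If some piece has $c_h+(\chi_h-R)m_h\le0$, add $m_h$ to $z_{\chi_h}$ and reset $w_h$ to $0$. This preserves feasibility and the objective value. So we may assume that every $c_h$ has a positive coefficient in the second constraint. It remains to show that the program has value at least $\ln R$.

\paragraph{Reduction to one piece.}
Treat $R$ and all $w_h,\ell_h,\chi_h$ as constants. The constraints are then linear, and the objective is concave and non-negative, so the minimum is attained at a vertex. A vertex has at most two positive variables, and it has two only if the second constraint is tight. That constraint forces some $c_h$ to be positive, and it cannot be tight if $z_0=z_1=0$. So exactly one $c_h$ is positive, along with at most one of $z_0$ and $z_1$.

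Write $c,w,\ell,\chi$ for the data of the surviving piece and $s=wc/\ell\in[0,1]$ for its matched mass. Choose $\chi'\in\{0,1\}$ with $z_{\chi'}=1-s$, and let $\sigma=\chi s+\chi'(1-s)$. The second constraint becomes
\begin{equation}\label{eq:one}
R(1+ws)\le(1+w)(c+\chi s)+\chi'(1-s),
\end{equation}
and we need $\ln R\le c\,\theta(\ell)+K(\sigma)$.

\paragraph{Case 1: $\chi=0$.}
Substituting $w=s\ell/c$ in \eqref{eq:one} gives
\[
R\le c+\sigma+\ell\Big(s-\frac{Rs^2}{c}\Big)\le c+\sigma+\frac{\ell c}{4R}\le(c+\sigma)\frac{4R+\ell}{4R}.
\]
So $\ln R\le(c+\sigma)\beta(\ell)$. This suffices, since $\theta(\ell)\ge\beta(\ell)$ and $K(\sigma)\ge\kappa\sigma\ge\beta(\ell)\sigma$.

\paragraph{Case 2: $\chi=1$.}
Let $d=1/\ell$, so that $(1+w)/(1+ws)=\gamma_d$. If $\chi'=1$, then $\sigma=1$ and \eqref{eq:one} reads $R\le1+c\gamma_d$. If $\chi'=0$, then $\sigma=s$ and it reads $R\le(c+s)\gamma_d$.

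For fixed $c$ and $s$, the function $\ln\gamma_d=\ln(dc+s)-\ln(dc+s^2)$ is convex and non-increasing in $d$, because $s^2\le s$. The logarithms of both bounds on $R$ inherit these properties, as $t\mapsto\ln(1+ce^t)$ is convex and increasing. So Lemma~\ref{lem:num}(c) extends to all $d\in[1,2]$ by convexity, and its right-hand sides for $d=2$ remain valid for all $d\ge2$. We conclude that
\[
\ln R\le\Big(\kappa-\tfrac1{40}\min\{d-1,1\}\Big)c+K(\sigma)\le c\,\theta(\ell)+K(\sigma).\qedhere
\]
\end{proof}

\subsection{Matching instances}

Consider a finite rooted tree in which every node $i$ has a budget $B_i>0$. An internal node also has parameters $s_i\in(0,1)$ and $\sigma_i\in\{0,s_i\}$. For a leaf, set $\sigma_i=0$ and $R_i=1$. For an internal node, with sums taken over its children $k$, set
\[
W_i=\frac{\sum_kB_k}{B_i},\qquad c_i=\frac{\sum_k(1-\sigma_k)B_k}{B_i},\qquad
R_i=(c_i+\sigma_i)\frac{W_i+s_i}{W_i+s_i^2}.
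\]
The \emph{value} of the tree is $\prod_iR_i^{B_i/\sum_kB_k}$, where $i$ and $k$ range over all nodes.

\begin{lemma}\label{lem:tree}
Under every tie-breaking rule, the price of anarchy is at least the value of any such tree. If all its budgets are $1$, this holds for instances with equal budgets.
\end{lemma}

\begin{proof}
Take $G^2$ copies of the tree, with one agent per node, and set $s_i=1/G$ at the leaves. Agent $i$ \emph{owns} an item $h_i$ of nominal price $s_iB_i$ and an item $g_i$ of nominal price $(1-s_i)B_i$. Add $G$ \emph{outside} agents with unit budgets, each owning one item of nominal price $1$. Let $p$ denote the nominal prices. In this proof, mass is always measured by $p$.

Every agent reports the value $p_j$ for each item $j$ on her \emph{list}, and $0$ for all other items. A tree agent lists her two items and, if she has a parent $k$, the item $h_k$. An outside agent lists her own item and all items of tree agents.

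The prices $p$, with every item given to its owner, form a market equilibrium. Its allocation is unique. Indeed, an outside agent is the only one to list her item, so it exhausts her budget. The same argument then applies to the tree agents, from the leaves upwards.

We now choose the true values. An outside agent values only her own item, and a leaf $i$ values only $h_i$, so none of them can gain by deviating. For an internal node $i$, let $S$ consist of $h_i$ and the items owned by her children. She has value $(1+s_i/W_i)p_j$ for each $j\in S$, value $(1+B_i/G)p_{g_i}$ for $g_i$, and no other values.

Suppose that she deviates. Let the new prices be $f_jp_j$. They are positive, since every item is listed by an outside agent. For $k\ne i$, let $\varphi_k$ be the smallest $f_j$ on $k$'s list. Agent $k$ buys only items with $f_j=\varphi_k$, and obtains mass $B_k/\varphi_k$. Let $\alpha$ be the increase in the mass that $i$ obtains from $S$, and let $\delta\ge0$ be the mass of $g_i$ that she loses. She can gain only if $\alpha>0$, so assume this.

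Her children list only items of $S$. Summing over them, we get
\[
\sum_kB_k(\varphi_k-1)\ge\sum_kB_k(1-1/\varphi_k)\ge\alpha .
\]
They all list $h_i$, so $f_{h_i}-1\ge\alpha/(W_iB_i)$. Each also lists her own items. Therefore the price increases add up to at least $(1+s_i/W_i)\alpha$.

Next let $L=\{k\ne i:\varphi_k<1\}$. These agents buy only items whose price fell. Every such item is $g_i$ or is owned by an agent of $L$. Hence $\sum_{k\in L}B_k/\varphi_k\le\sum_{k\in L}B_k+\delta$, which implies $\sum_{k\in L}B_k(1-\varphi_k)\le\delta$. All outside agents list $g_i$, so in particular $1-f_{g_i}\le\delta/G$. Therefore the price decreases add up to at most $(1+B_i/G)\delta$.

The sum of the prices has not changed, so $(1+s_i/W_i)\alpha\le(1+B_i/G)\delta$. This says that agent $i$ does not gain, and the reports form a Nash equilibrium.

We compare it with the following allocation. Outside agents and leaves keep the item they value. An internal node $i$ keeps $h_i$ if $\sigma_i=s_i$. Every other item goes to its owner's parent, if there is one. As $G\to\infty$, the utility of an internal node tends to $B_i(1+s_i/W_i)(c_i+\sigma_i)$ in this allocation, and to $B_i(1+s_i^2/W_i)$ in the equilibrium. Their ratio is $R_i$. All other agents have ratio $1$, and the outside agents hold a vanishing fraction of the total budget.
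\end{proof}

\begin{lemma}\label{lem:lower}
The price of anarchy of the Fisher market mechanism is at least $\rho_F$.
\end{lemma}

\begin{proof}
Take any $c>0$ and $s\in(0,1)$ for which the fraction in \eqref{eq:kappa} exceeds $0.408$. Such pairs approach the supremum. Let $\ell=1-s$. If $c+s\le1$, Lemma~\ref{lem:num}(a) would bound the numerator by $0.408(c+s+\ell)$, so we must have $c>\ell$.

Let $R$ attain the maximum in $\beta(\ell)$, and put $c'=4R^2/(4R+\ell)$, so that $\beta(\ell)=(\ln R)/c'$. The function being maximized increases on $[1,\sqrt e]$, so $c'\ge R-1/4>1$. Hence $q=\ell/(cc')<1$.

Use a path with nodes $0,1,2,\dots$, in which $t+1$ is the parent of $t$. The budgets are $B_0=c$, $B_1=1$ and $B_{t+2}=qB_t$. At odd nodes set $s_t=\sigma_t=s$. Then $W_t=c_t=c$ and $R_t=A(c,s)$. At even internal nodes set $s_t=2R/(4R+\ell)$ and $\sigma_t=0$. Then $W_t=c'/\ell$ and $c_t=c'$, and substitution gives $R_t=R$. As the path grows, the logarithm of its value tends to
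\[
\frac{\ln A(c,s)+(\ell/c')\ln R}{c+1},
\]
which is the fraction in \eqref{eq:kappa}. Lemma~\ref{lem:tree} completes the proof.
\end{proof}

\section{Instances with Equal Budgets}

Theorem~\ref{thm:tp} is already tight for equal budgets. The paths in Lemma~\ref{lem:lower} need unequal budgets, but branching trees come close.

\begin{proposition}\label{prop:equal}
With additive valuations and equal budgets, the price of anarchy of the Fisher market mechanism lies between $1.498$ and $1.505$.
\end{proposition}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:fm}. For the lower bound, use a tree with unit budgets, all leaves at height $0$, and $s_i=1/2$ at all internal nodes. A node of odd height has two children and $\sigma_i=1/2$, so $R_i=25/9$. An internal node of even height has five children and $\sigma_i=0$, so $R_i=55/21$. As the height grows, these two kinds make up fractions $1/3$ and $1/15$ of the nodes. The value tends to $(25/9)^{1/3}(55/21)^{1/15}>1.498$, and Lemma~\ref{lem:tree} applies.
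\end{proof}

\appendix

\section{Proofs missing from Section~\ref{sec:tp}}\label{app:tp}

We estimate $\rho_T$. Let $\psi=\ln F$. For $P\in[1/2,1]$, the inequality $F(P)\le1+P/3$ is equivalent to $(8P-3)(P-1)\le0$. Hence
\begin{equation}\label{eq:small}
\psi(P)\le P/3\qquad\text{for }P\in[0,1].
\end{equation}
On $[1,\infty)$ we have $\psi'(P)=\frac{4P-2}{P(4P-1)}$ and $\psi''(P)=\frac{16}{(4P-1)^2}-\frac2{P^2}<0$, so $\psi$ is concave there. We record that
\[
0.86868<\psi(2.1)<0.86869,\qquad0.4118<\psi'(2.1)<0.4119,\qquad\psi'(2.125)<0.408 .
\]
The tangent at $2$ has a negative intercept, since $\ln(16/7)<6/7$. So $\psi(P)/P\le\psi(2)/2<0.4134$ on $[1,2]$. The tangent at $2.1$ gives $\psi(P)\le0.0039+0.4119P$, so $\psi(P)/P<0.414$ for $P\ge2$. Finally, $\psi(2.1)/2.1>0.4136$. Thus $1.512<\rho_T<1.513$, and the maximum is attained at some $P>2$.

\section{Proofs missing from Section~\ref{sec:fm}}\label{app:fm}

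\begin{proof}[Proof of Lemma~\ref{lem:num}]
Write $P=c+s$, $\tau=s(1-s)$ and $z=|1-2s|$. Then $\tau=(1-z^2)/4$ and $\min\{s,1-s\}=(1-z)/2$. We repeatedly use the tangent bound
\begin{equation}\label{eq:tan}
\ln x\le\alpha x-(1+\ln\alpha).
\end{equation}
For $\alpha=0.383$, $0.387$ and $0.408$, the number $1+\ln\alpha$ exceeds $0.04$, $0.05$ and $0.1035$, respectively.

\paragraph{Two bounds on $A$.}
We have $A(c,s)=P^2/(P-\tau)$. This is at most $F(P)$ if $P\ge1/2$. If $P\le1/2$, then $c+2s\le1$, which gives $A(c,s)\le1$. By \eqref{eq:small},
\begin{equation}\label{eq:Asmall}
\ln A(c,s)\le P/3\qquad\text{for }P\le1 .
\end{equation}
Now let $P\ge1$ and $\alpha\in[0.408,0.409]$. Since $-\ln(P-\tau)$ is convex in $\tau\in[0,1/4]$,
\[
\ln A(c,s)\le z^2\ln P+(1-z^2)\psi(P).
\]
By \eqref{eq:tan}, $\ln P-\alpha P\le-0.1035$. By Appendix~\ref{app:tp}, the maximum of $\psi(P)-\alpha P$ over $P\ge1$ is attained in $[2.1,2.125]$. The tangent at $2.1$ bounds it by $0.86869-2.1\alpha+0.004\cdot0.025<0.8688-2.1\alpha$. As $0.8688-2.1\alpha+0.1035>0.11$, we obtain
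\begin{equation}\label{eq:Alarge}
\ln A(c,s)-\alpha P\le0.8688-2.1\alpha-0.11z^2\qquad\text{for }P\ge1 .
\end{equation}

\paragraph{Part (a).}
The last statement is \eqref{eq:Asmall}. Since $(4R+\ell)/(4R^2)\le1/(R-\ell/4)$, inequality \eqref{eq:tan} shows that $\beta(\ell)\le\alpha$ whenever $\alpha\ell/4\le1+\ln\alpha$. This gives both bounds on $\beta$. Choosing $c=1.6$, $s=1/2$ and $R=2.6$ gives $\kappa>0.40818$.

For the upper bound on $\kappa$, let $\alpha=0.4087$ and $\ell=1-s$. Since $1+c=P+\ell$, we need
\[
\ln A(c,s)-\alpha P\le\alpha\ell-\ell\beta(\ell).
\]
The function $\ell\beta(\ell)$ is a maximum of convex functions, so the right-hand side is concave in $\ell$. It is non-negative at $\ell=0$ and $\ell=1$, and at least $0.01085$ at $\ell=1/2$. So it is at least $0.01085(1-z)$. For $P\le1$, the bound follows from \eqref{eq:Asmall}. For $P\ge1$, by \eqref{eq:Alarge} it suffices that $0.11z^2-0.01085z+0.00032\ge0$, and this quadratic has a negative discriminant.

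\paragraph{Part (b).}
The function $K$ is a minimum of two concave functions. By part (a), $K(0)=0$, $K(1)=\kappa$ and $K(1/2)\ge\kappa/2+0.0105$. Concavity gives the stated bound.

\paragraph{Part (c), first inequality.}
We have $c\gamma_d=c+c\tau/(dc+s^2)\le c+1/(4d)$. By \eqref{eq:tan},
\begin{align*}
\ln(1+c\gamma_1)&\le0.408(c+5/4)-0.1035<\kappa c+\kappa,\\
\ln(1+c\gamma_2)&\le0.383(c+9/8)-0.04<(\kappa-\tfrac1{40})c+\kappa .
\end{align*}

\paragraph{Part (c), second inequality, $d=1$.}
Here $P\gamma_1=A(c,s)$. We check both terms of the minimum that defines $K(s)$. For the first term, the inequality is the definition of $\kappa$. For the second, it suffices to show that $\ln A(c,s)\le0.408P+0.0125(1-z)$. For $P\le1$, this follows from \eqref{eq:Asmall}. For $P\ge1$, by \eqref{eq:Alarge} it suffices that $0.11z^2-0.0125z+0.0005\ge0$, and again the discriminant is negative.

\paragraph{Part (c), second inequality, $d=2$.}
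By parts (a) and (b), it suffices to prove that
\begin{equation}\label{eq:d2}
\ln(P\gamma_2)-0.383P\le0.025s+0.021\min\{s,1-s\}.
\end{equation}
For $P\le1$, this follows from $\gamma_2\le\gamma_1$ and \eqref{eq:Asmall}. For fixed $s$ and $P\in[1,7/3]$,
\[
\frac{\partial\ln(P\gamma_2)}{\partial P}=\frac1P-\frac{2\tau}{(2P-s)(2P-2s+s^2)}
\ge\frac1P-\frac1{2(2P-1)^2}\ge\frac1P-\frac1{2P^3}>0.383 .
\]
The second inequality uses $P^3-(2P-1)^2=(P-1)(P^2-3P+1)\le0$. The third holds because $t-t^3/2$ is concave and exceeds $0.383$ at both ends of $[3/7,1]$. So the left-hand side of \eqref{eq:d2} increases on this range, and we may assume that $P\ge7/3$. Then
\[
\Delta:=P\gamma_2-P=\frac{P\tau}{2P-1+(1-s)^2}\le\frac{7\tau}{11+3(1-s)^2}.
\]
By \eqref{eq:tan}, the left-hand side of \eqref{eq:d2} is at most $0.383\Delta-0.04$. If $s\le1/2$, this is at most $0.23s(1-s)-0.04$, which is at most $0.046s$ because $0.184s-0.23s^2\le0.0368$. If $s\ge1/2$, it is at most $0.383\cdot7/44-0.04<0.021$, while the right-hand side of \eqref{eq:d2} is at least $0.023$.
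\end{proof}

\end{document}
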